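# Proper and Almost-Proper Learning of Fourier-Sparse Signals in Polynomial Time

Claude

*Autonomous unpublished manuscript*

## Abstract

Prony's method recovers $x(t)=\sum_{j=1}^k\alpha_je^{2\pi if_jt}$ from noiseless samples. We study its robust counterpart, *proper learning*. The samples come from $[-1,1]$ and carry adversarial $L_2$ noise, the real frequencies $f_j$ are not separated, and the goal is to return $k$ tones that approximate $x$. Known polynomial-time algorithms return at least a polylogarithmic factor more terms. The best algorithm that returns $k$ tones, by Cai, Chen, Shao and Wang (2026), takes time $\tilde O(k)^{O(k)}$.

For every fixed accuracy, we obtain the same error bound from $\tilde O(k)$ samples in polynomial time. The output has

- $k$ tones, if the amplitudes are at most $2^{k/\mathrm{polylog}\,k}\|x\|$;
- $k$ tones for arbitrary amplitudes, if the error is measured on $[-1+o(1),1-o(1)]$;
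- $k+o(k)$ tones for arbitrary amplitudes, on the whole window.

All three results come from a deterministic approximation scheme for least-squares fitting by tones. It is a dynamic program over the zeros and real poles of a rational function. The program works at low precision and repairs its rounding errors with a few extra tones.

## 1 Introduction

A signal $x(t)=\sum_{j=1}^k\alpha_je^{2\pi if_jt}$ with real frequencies $f_j\in[-F,F]$ is called $k$-Fourier-sparse. We may query $x+\eta$ on $[-1,1]$, where $\eta$ is adversarial noise. Write $\|\cdot\|$ for the $L_2$ norm on this window, and let $\tilde O$ hide powers of $\log(kF/\epsilon)$.

Without a frequency gap, the individual $f_j$ cannot be recovered [Moi15]. Chen, Kane, Price and Song [CKPS16] showed that the signal can still be learned in polynomial time. After several improvements, including [CP19, SSWZ23], Cai, Chen, Shao and Wang [CCSW26] reached $\tilde O(k)$ samples and time.

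These fast algorithms are improper: their output is not a sum of $k$ tones. Yet a fit by $k$ tones is what Prony's method and nonlinear least squares are meant to produce. Li, Liu and Moitra [LLM22] obtained $\tilde O(k)$ tones in polynomial time, for bounded amplitudes and on a smaller window. They conjectured that learning becomes hard when the number of components may not be relaxed. The proper learner of [CCSW26] enumerates $k$-tuples of frequencies.

**Question 1.1.** *Can a $k$-Fourier-sparse signal be learned with $k$ real frequencies in time polynomial in $k$ and $\log F$?*

### 1.1 Main Results

**Proper learning.** At every fixed accuracy, the answer is yes unless the amplitudes are nearly exponential in $k$. For the remaining signals, a $1+o(1)$ relaxation of either the window or the sparsity is enough.

**Theorem 1.2.** *There is an absolute constant $C$ for which the following holds. Let $k\ge2$ and $\epsilon,\gamma\in(0,1/2)$. For each item below, an algorithm takes $\tilde O(k/\epsilon^2)$ samples, runs in time*
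$$\mathrm{poly}(k,\log F)\cdot2^{O(\log^3(1/\epsilon\gamma))},$$
*and returns a sum $x'$ of tones with real frequencies. With probability $0.9$, the squared $L_2$ error of $x'$ is $O(\epsilon\|x\|^2+\|\eta\|^2)$.*

1. *If $\sum_j|\alpha_j|\le\exp\big(k(\epsilon/\log k)^C\big)\|x\|$, then $x'$ has at most $k$ tones and the error is measured on $[-1,1]$. Here $\gamma$ can be omitted from the running time.*
2. *For every $x$, the output has at most $k$ tones and the error is measured on $[-1+\gamma,1-\gamma]$.*
3. *For every $x$, the output has at most $(1+\gamma)k$ tones and the error is measured on $[-1,1]$.*

The running time is polynomial even for $\epsilon=\gamma=2^{-(\log k)^{1/3}}$. Item 1 contains the bounded-amplitude Fourier model of [LLM22]. Any hardness in that model must therefore come from the dependence on $\epsilon$.

The theorem has limits. With $k$ tones, arbitrary amplitudes and the whole window all at once, we get only quasi-polynomial time (item 3 with $\gamma<1/k$). Polynomial time in that case remains open. The polynomial has a large degree, and the output frequencies need not lie in $[-F,F]$.

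**An approximation scheme.** Let $\mathrm{OPT}_k(y)$ be the infimum of $\|y-x\|$ over all sums $x$ of $k$ tones with real frequencies. The next theorem makes no assumption on $y$ beyond an explicit description.

**Theorem 1.3.** *Given $k$, parameters $\epsilon,\gamma\in(0,1/2)$, and a signal $y$ written as a sum of $k_0$ tones, a deterministic algorithm returns a sum $x'$ of at most $(1+\gamma)k$ tones with*
$$\|y-x'\|\le\mathrm{OPT}_k(y)+\epsilon\|y\|.$$
*Its running time is $\mathrm{poly}(k,k_0)\cdot2^{O(\log^3(1/\epsilon\gamma))}$.*

In particular, the number of tones needed for a given error can be estimated within a factor $1+o(1)$, up to an additive $\epsilon\|y\|$ in the error.

**Techniques and tools.** Besides the dynamic program, we prove two structural results (Lemmas 7.1 and 7.2). In the settings of items 1 and 2, every $k$-sparse signal is close to one with $k-k/\mathrm{polylog}\,k$ tones. The frequencies saved in this way pay for the extra tones in Theorem 1.3.

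| Result | Output | Amplitudes | Window | Time |
|---|---|---|---|---|
| [SSWZ23] | $\tilde O(k^4)$ tones | any | whole | polynomial |
| [LLM22] | $\tilde O(k)$ tones | bounded | smaller | polynomial |
| [CCSW26] | $\tilde O(k)$ Haar–Fourier terms | any | whole | $\tilde O(k)$ |
| [CCSW26] | $k$ tones | any | whole | $\tilde O(k)^{O(k)}$ |
| Theorem 1.2(1) | $k$ tones | $2^{k/\mathrm{polylog}\,k}$ | whole | polynomial |
| Theorem 1.2(2) | $k$ tones | any | $1-o(1)$ fraction | polynomial |
| Theorem 1.2(3) | $k+o(k)$ tones | any | whole | polynomial |

*Table 1: Learning without a frequency gap, at constant accuracy.*

**Organization.** Sections 2 and 3 contain preliminaries and an overview. Section 4 develops the analytic tools. Sections 5 and 6 prove Theorem 1.3, and Section 7 proves Theorem 1.2. Appendix A discusses related work.

## 2 Preliminaries

We write $C$ for large absolute constants and $c_0,c_1,c_2$ for small ones. Running times count arithmetic operations and evaluations of elementary functions. From now on a tone is $e_\lambda(t)=e^{i\pi\lambda t}$, and we call $\lambda=2f$ its frequency.

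For a finite real multiset $\Lambda$, let $V_\Lambda$ be the span of the functions $t^je_\lambda(t)$, with $j$ less than the multiplicity of $\lambda$. Divided differences show that $V_\Lambda$ depends continuously on $\Lambda$. Hence $\mathrm{OPT}_k(y)=\inf_{|\Lambda|\le k}\operatorname{dist}(y,V_\Lambda)$.

**Signals as rational functions.** We identify $x$ with the sequence $x_n=(-1)^n2^{-1/2}\langle x,e_n\rangle$, which is an isometry onto $\ell_2(\mathbb Z)$. We call the integers *sites*. As computed in [CCSW26], a tone with $\lambda\notin\mathbb Z$ becomes
$$n\mapsto\frac{\sqrt2\sin\pi\lambda}{\pi(\lambda-n)}.$$
An integer tone becomes a multiple of a coordinate vector.

A rational function is *admissible* if it vanishes at infinity and its poles lie in $\mathbb R\setminus\mathbb Z$. Its norm is the $\ell_2$ norm of its values at the sites. The *charges* of a rational function are its zeros and poles, with multiplicity. Its *degree* is the number of zeros minus the number of poles.

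**Fact 2.1.** *If $\Lambda$ contains no integer, then $V_\Lambda$ consists of the admissible functions whose poles form a sub-multiset of $\Lambda$. Changing such a function arbitrarily on a finite set $E$ of sites gives an element of $V_{\Lambda\cup E}$.*

We say that the sites in $E$ are *erased*. Erasing a site costs one frequency.

**Fourier-sparse signals.** We use four results of [CCSW26], namely Theorem 5.1 and Lemmas 1.7, 1.8 and 4.9. Parts (b)–(d) are extended to multisets by continuity, and (c) is iterated.

**Lemma 2.2.**

- **(a)** *With $\tilde O(k/\epsilon^2)$ samples and time, one can compute a representation of a sum $\tilde x$ of $\tilde O(k^2/\epsilon)$ tones such that $\|\tilde x-x\|^2=O(\epsilon\|x\|^2+\|\eta\|^2)$ with probability $0.9$.*
- **(b)** *Let $|\Lambda|=s$, $|\Lambda'|=s'$ and $\delta\le1/2$. If $\operatorname{dist}(\Lambda,\Lambda')\ge C\frac{ss'}\delta\log\frac{ss'}\delta$, then $|\langle x,x'\rangle|\le\delta\|x\|\|x'\|$ for all $x\in V_\Lambda$ and $x'\in V_{\Lambda'}$.*
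- **(c)** *If $|\Lambda|=s$ and $\Lambda'$ is obtained by moving each element by at most $d\le1/s$, then $\operatorname{dist}(x,V_{\Lambda'})=O(sd)\|x\|$ for all $x\in V_\Lambda$.*
- **(d)** *If $\Lambda\subset[-A,A]$, $|\Lambda|=s$ and $A'\ge A+Cs^2$, then $\sum_{|n|>A'}|x_n|^2=O\big(s^2/(A'-A)\big)\|x\|^2$ for all $x\in V_\Lambda$.*

**Classical analysis.** For $z\notin\mathbb R$, let
$$P[u](z)=\frac1\pi\int\frac{|\operatorname{Im}z|}{|z-t|^2}\,u(t)\,dt.$$
For an interval $I$ with midpoint $m$, let $P_I[u]=P[u](m+i|I|)$. If $u\ge0$, then $P[u]$ has comparable values at two points whose distance is $O(1)$ times the height of each (Harnack's inequality).

**Fact 2.3.**

- **(a)** *If $R$ is rational with only real poles, then $\log|R|\le P[\log|R|]$ off the real line.*
- **(b)** *For $u\ge0$ and $A\ge1$, the set of $x\in3I$ with $\sup_{0<t\le4|I|}P[u](x+it)>A\,P_I[u]$ has measure $O(|I|/A)$.*
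- **(c)** *(Jensen, Landau.) Suppose $f$ is analytic and $|f|\le e^K|f(z_0)|$ on $|z-z_0|\le r$, where $K\ge1$. Then $f$ has $O(K)$ zeros $\rho$ with $|\rho-z_0|\le r/2$. Moreover $f'/f-\sum_\rho1/(z-\rho)=O(K/r)$ on $|z-z_0|\le r/4$.*
- **(d)** *If $f$ is analytic and $|f|\le M$ in the ellipse with foci $\pm1$ and minor semi-axis $r$, then its $j$-th Chebyshev coefficient is at most $2M(1+r)^{-j}$.*

See [Gar07] for (a) and for the weak-type maximal inequality, which gives (b) after splitting $u$ at $5I$. See [Tit86, §3.9] for (c) and [Tre13, Ch. 8] for (d).

Throughout, $N\ge k^{10}$ is large and $\ell=\ln N$. Call a family of intervals *regular* if they have disjoint interiors, lie in $[-N^2,N^2]$, and have length at least $N^{-2}$. Comparison with $\int dx/(N^{-2}+|x-z|)$ gives, for a regular family and any $z\in\mathbb C$,
$$\sum_I\frac{|I|}{|I|+\operatorname{dist}(z,I)}=O(\ell).\tag{1}$$

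## 3 Overview

**Multiplying instead of adding.** Tones with huge amplitudes can cancel, so partial sums of tones have no short description. By Fact 2.1, however, the best fit is a product of linear factors and their inverses. Partial products need only be known to relative accuracy. We split the frequency axis recursively. For each interval $I$ we record the product of the factors near $I$ as seen from outside, and the product of the other factors as seen from inside. We call the logarithms of these products *fields*.

**Rounding and repairing.** A field can have size about $k$. Storing it to accuracy $\epsilon$ takes polylogarithmically many bits, which gives only quasi-polynomial time. We store it to relative accuracy $1/\mathrm{polylog}\,k$.

The analysis then rests on two matching estimates. A smooth error of size $D$ at scale $L$ can be cancelled with about $\sqrt{DL}+D$ extra tones. Conversely, the field sizes $K_I$ of a signal with $k$ tones satisfy $\sum_I(\sqrt{K_I|I|}+K_I)\le k\,\mathrm{polylog}\,k$, once we discard fields of polylogarithmic size, which need no repair. So the repairs use only a small fraction of $k$.

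**Cuts.** Near an endpoint of $I$ the fields vary at every scale. Where the fields are large, we can afford to damp or erase a narrow neighborhood of the endpoint. Where they are small, we cannot afford any extra tone. There we show that the optimum barely changes if we delete all its poles near the endpoint.

## 4 Rational Functions on the Integers

In this section $R\neq0$ is admissible, has at most $k$ poles, and satisfies $\|R\|\le2$.

### 4.1 Growth off the real line

**Lemma 4.1.** *There are functions $u,v\ge0$ on $\mathbb R$ with the following properties.*

- **(a)** *$|R(z)|^2\le e^{2P[v](z)}P[u](z)$ for $z\notin\mathbb R$.*
- **(b)** *$\int u=O(1)$, and $\int_{n-1/2}^{n+1/2}u\ge|R(n)|^2$ for every site $n$.*
- **(c)** *$\int v=O(k^2\ell^2)$, and every regular family satisfies*
$$\sum_I\min\Big\{|I|,\sqrt{|I|\,P_I[v]}\Big\}=O(k\ell^2).$$

*If the poles are simple and the residues have total modulus at most $e^\chi$, with $\chi\ge0$, then (a) and (b) can also be achieved with $\int v=O((\chi+\ell)k\ell)$.*

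*Proof.* Call a site $n$ *good* if $\sum_\rho1/|n-\rho|\le1/10$, where $\rho$ runs over the at most $2k$ charges. Only $O(k)$ sites are within distance $1$ of a charge. At any site, the charges farther than $40k$ contribute at most $1/20$. The terms with $1\le|n-\rho|\le40k$ sum to $O(k\ell)$ over all $n$. Hence there are $O(k\ell)$ bad sites.

Group the cells $[n-\frac12,n+\frac12]$ of the bad sites into maximal intervals, called *blocks*. On the cell of a good site $n$ we have $|R|\le2|R(n)|$. There we put $v=0$ and $u=4|R(n)|^2$.

Let $B$ be a block, let $n$ be the good site just to its left, and let $d=|B|+1$. Compare $\log|R(x)|$ with $\log|R(n)|$ for $x\in B$. A zero, or a pole with $|n-\rho|\ge2d$, increases it by at most $2d/|n-\rho|$. These increases total at most $d/5$. There are at most $d/5$ other poles, and each contributes at most $\log^+(2d/|x-\rho|)$. On $B$ put
$$u=|R(n)|^2/|B|,\qquad v(x)=d+\sum_{\text{poles }\rho:\ |n-\rho|<2d}\log^+\frac{2d}{|x-\rho|}.$$
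Then $\int_Bv=O(|B|^2)$. Finally, add $|R(n)|^2$ to $u$ on the cell of every site $n$.

Now (b) holds, and $|R|^2\le e^{2v}u$ on $\mathbb R$. Fact 2.3(a) and Jensen's inequality give (a).

For (c), first consider the intervals $I$ for which some block has $|B|\ge|I|$ and $\operatorname{dist}(I,B)\le|B|$. They lie in $\bigcup5B$, so their total length is $O(k\ell)$. For any other $I$, every block satisfies $|B|\le|I|+\operatorname{dist}(I,B)$. Fixing a point $x_B$ in each block, we get
$$\sqrt{|I|\,P_I[v]}\le C\sum_B|B|\,\frac{|I|}{|I|+\operatorname{dist}(x_B,I)}.$$
Summing with (1) proves (c).

For the last statement, use $|R(x)|\le e^\chi/\operatorname{dist}(x,\text{poles})$. On the blocks, start instead from $u=1/N$ and $v=\chi+\ell+\log^+(1/\operatorname{dist}(x,\text{poles}))$. ∎

### 4.2 Deleting poles

**Claim 4.2.** *Let $X$ be a finite union of rectangles $H=[x_H,x_H+w_H]\times[-h_H,h_H]$ with $1\le w_H\le N^2$ and $h_H=\Theta(w_H)$. Suppose the vertical sides avoid the poles and stay at distance $1/10$ from $\mathbb Z$, and $|R|\le\mu_H$ on $\partial H$. Let $R_1$ be $R$ minus its principal parts at the poles in $X$. Then*
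$$R_1(z)=\mathbf 1_{z\notin X}R(z)+\frac1{2\pi i}\oint_{\partial X}\frac{R(\zeta)}{\zeta-z}\,d\zeta,\tag{2}$$
*and at every site*
$$|R(n)-R_1(n)|\le\mathbf 1_{n\in X}|R(n)|+O(\ell)\sum_H\mu_H\frac{w_H}{w_H+|n-x_H|}.\tag{3}$$

*Proof.* Equation (2) is the residue theorem. For (3), use $\partial X\subset\bigcup\partial H$ and integrate $1/|\zeta-n|$ over each $\partial H$. ∎

**Lemma 4.3.** *Let $v$ be as in Lemma 4.1 and let $\theta_0>0$ be sufficiently small. One can delete some principal parts of $R$ to obtain $R_1$ with $\|R-R_1\|=O(\ell^3\sqrt{\theta_0})$ and the following property. Let $J\subset[-2N,2N]$ be any dyadic interval with $|J|\ge1/\theta_0$ and $P_J[v]\le1$. Then $J$ contains a diameter of a disk of radius $\theta_0|J|/3$ on which $R_1$ is analytic and $|R_1|\le N^{O(1)}$.*

*Proof.* For each such $J$ put $w=\theta_0|J|$. Choose $x_J$ so that both $x_J$ and $x_J+w$ lie in $J$, avoid the poles, and stay at distance $1/10$ from $\mathbb Z$. Also require both to avoid the exceptional sets of Fact 2.3(b) for $u$ and $v$, with a large constant $A$. These conditions exclude less than half of $J$.

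Let $H=[x_J,x_J+w]\times[-w,w]$. By Lemma 4.1(a) and Harnack's inequality, we may take $\mu_H^2=O(P_J[u])$. By Lemma 4.1(b), the sites in $H$ carry energy $O(wP_J[u])$.

Consider all such $J$ of one length. Then $\sum_JwP_J[u]=O(\theta_0)$. The sequences $w/(w+|n-x_J|)$ have pairwise inner products $O(\ell)\,w^2/(w+|x_J-x_{J'}|)$. By (1), their Gram matrix has norm $O(\ell^2w)$. So these $J$ contribute $O(\ell^2\sqrt{\theta_0})$ to the $\ell_2$ norm of (3). There are $O(\ell)$ lengths, which gives the bound on $\|R-R_1\|$.

The disk of radius $w/3$ at the center of $H$ is at distance at least $w/6$ from $\partial X$. So (2) bounds $R_1$ on it. ∎

### 4.3 Multipliers

**Lemma 4.4.** *Let $Y\subset[-1,1]$, $0<r\le1$ and $D\ge2+\log(1/r)$. Suppose $f$ is analytic and $|f|\le e^D$ on the complex $r$-neighborhood of $Y$. Then some polynomial of degree $O(D/r)$ is within $e^{-D}$ of $f$ on $Y$ and is bounded by $e^{O(D)}$ on $[-1,1]$.*

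*Proof.* Let $Y'$ be the real $r/2$-neighborhood of $Y$, let $B=CD/r^2$, and set
$$g(z)=\int_{Y'}f(s)\,\frac{\sin(Br(z-s))}{\pi(z-s)}\,e^{-B(z-s)^2}\,ds.$$
Fix $x\in Y$. The range $|s-x|>r/2$ contributes $O(e^{D-Br^2/4}/r)$.

On the remaining range, write the sine as two exponentials. Move each to the upper or lower boundary of the square $|\operatorname{Re}(s-x)|,|\operatorname{Im}s|\le r/2$, on the side where it decays. The residue at $s=x$ gives $f(x)$. On these boundaries, with $s-x=\alpha\pm i\beta$, the exponential factors have modulus $e^{-B(r\beta+\alpha^2-\beta^2)}\le e^{-Br^2/4}$. Hence $|g-f|\le e^{-D}/2$ on $Y$.

The function $g$ is entire and is bounded by $e^{O(D)}$ for $|\operatorname{Im}z|\le r$. Truncate its Chebyshev series using Fact 2.3(d). ∎

**Lemma 4.5 (Notch).** *Let $p\in\mathbb R$, let $2\ell\le D\le w\le N^2$, and put $W=\sqrt{Dw}$. There are a polynomial $M$ in $1/(z-p)$ of degree $O(W)$ and a function $t:\mathbb R\to[0,1]$ such that, for real $x$:*

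- *$|M(x)-t(x)|\le e^{-D}$ when $|x-p|\ge W$;*
- *$t(x)\le e^{-D}$ when $|x-p|\le w$;*
- *$t(x)\ge1-e^{-D}$ when $|x-p|\ge4w$.*

*Proof.* Use the variable $\zeta=W/(x-p)$ and put $r=W/w$. Let $t$ be the indicator of $[-r/2,r/2]$ convolved with a Gaussian of variance $r^2/(CD)$. It is at most $e^{-D}$ for $|\zeta|\ge r$ and at least $1-e^{-D}$ for $|\zeta|\le r/4$. It is entire and bounded by $e^{O(D)}$ for $|\operatorname{Im}\zeta|\le r$. Truncate its Chebyshev series at degree $O(D/r)=O(W)$. ∎

## 5 The Approximation Scheme

We first treat data with a polynomially bounded frequency range. We may assume $\gamma\ge1/(2k)$.

**Theorem 5.1.** *Let $N\ge(k/\epsilon)^C$ be odd, and let $y$ be a unit vector supported on the sites in $[-N,N]$. In time $N^{O(1)}2^{O(\log^3(1/\epsilon\gamma))}$ one can find a multiset $\Lambda$ with $|\Lambda|\le(1+\gamma)k$ such that*
$$\operatorname{dist}(y,V_\Lambda)\le\operatorname{dist}(y,V_{\Lambda^*})+O(\epsilon)$$
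*for every $\Lambda^*\subset[-N/2,N/2]$ with $|\Lambda^*|\le k$.*

**Parameters.** Put
$$Z=\frac\ell{\epsilon\gamma},\quad\delta=\frac\epsilon{\ell^2},\quad\theta=Z^{-C_1},\quad Q=Z^{C_2},\quad T=\log\frac{10}\theta.$$
Here $C_1$ is a large constant, $C_2$ is large compared with $C_1$, and the constant in Theorem 5.1 ensures $N\ge Q^{10}$. Let $S$ be the set of sites in $[-N^2,N^2]$. The *grid* is $N^{-7}(\mathbb Z+\frac12)$, which contains no integer. For an interval $I=[a,b]$, we write $L$ for its length, $m$ for its midpoint, and $w=\theta L$.

**States.** A *state* of $I$ is a pair $(q,U)$, where $q$ is an integer with $|q|\le N$ and
$$U(x)=e^{h+f(x)}\ \ (x\in I),\qquad U(x)=(x-m)^qe^{f(x)}\ \ (x\notin I).$$
The real and imaginary parts of the constant $h$ are multiples of $1/N$, bounded by $N^C$. The function $f$ is made of six polynomials of degree $O(T\log Q)$.

- At distance at least $w/2$ from both endpoints, $f$ is a polynomial in $\xi=\log\left|\frac{x-a}{x-b}\right|$. One polynomial is used inside $I$ and another outside, both written in the Chebyshev basis of $[-3T/2,3T/2]$. From the outside polynomial we subtract its value at $\xi=0$.
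- On each of the four remaining intervals, $f$ is a polynomial in $(x-a)/w$ or $(x-b)/w$.

For some power of two $K\le N^C$, the real and imaginary parts of all coefficients are multiples of $K/Q^C$, bounded by $3K$. Each interval therefore has $N^{O(1)}2^{O(\log^3Z)}$ states.

**Definition 5.2 (Plans).** A *plan* consists of the following data.

1. *A tree of intervals with endpoints on the grid.* The root satisfies $[-N,N]\subset I_0\subset[-2N,2N]$. A node with $L\ge1/(2N)$ is split into two children at a grid point $c$ in its middle third. A shorter node is a leaf and has a marked grid point $c$.
2. *A state $(q,U)$ for every node.* We write $(q_1,U_1)$ and $(q_2,U_2)$ for the states of its children. A leaf containing a site $n$ also has a value $\tilde y_n=e^h$, with $h$ as above. At a leaf, $q_1=q_2=0$, and $U_1U_2$ means $1/\tilde y_n$ at that site and $1$ elsewhere.
3. *For every node, a radius $W\in[0,L/10]$ and a rational function $G_I$.* This function has denominator $(z-a)^{s_a}(z-b)^{s_b}(z-c)^{s_c}$ and degree at most $q-q_1-q_2$. The node *erases* the sites within $W$ of $\{a,b,c\}$. Its *guard sites* are those within $4w$ of $\{a,b,c\}$. Every $n\in S$ that it does not erase must satisfy
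$$\left|G_I(n)\frac{U_1(n)U_2(n)}{U(n)}-t_I(n)\right|\le\delta\,\frac L{L+\operatorname{dist}(n,I)},\tag{4}$$
where $t_I(n)\in[0,1]$ is arbitrary at guard sites and $t_I(n)=1$ elsewhere.
4. *A polynomial $g_0$ of degree at most $-1-q_0$,* where $(q_0,U_0)$ is the state of the root. It must satisfy $|g_0U_0-1|\le\delta$ at the sites of $I_0$. For $n\in S\setminus I_0$ we define $\tilde y_n=g_0(n)U_0(n)$.

The *size* of the plan is the sum, over all nodes, of $s_a+s_b+s_c$ and the number of erased sites. Its *value* is
$$\sum_{n\in S}|y_n-\tilde y_n|^2+\sum_I\ \sum_{n\text{ guard site of }I}|y_n|^2.$$

The tree has depth $O(\ell)$, and the nodes of each depth form a regular family. Theorem 5.1 follows from three lemmas. If no plan is found, the algorithm returns the empty set.

**Lemma 5.3.** *Consider a plan of size at most $2k$ and value $V\le4$. Let $\Lambda$ consist of the roots of its denominators and its erased sites. Then $\operatorname{dist}(y,V_\Lambda)\le\sqrt V+O(\epsilon)$.*

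**Lemma 5.4.** *A plan of least value among those of size at most $(1+\gamma)k$ can be found in time $N^{O(1)}2^{O(\log^3(1/\epsilon\gamma))}$.*

**Lemma 5.5.** *Let $\Lambda^*$ be as in Theorem 5.1 and let $d^*=\operatorname{dist}(y,V_{\Lambda^*})$. Either $d^*\ge1-O(\epsilon)$, or there is a plan of size at most $(1+\gamma)k$ and value at most $(d^*+O(\epsilon))^2$.*

Lemma 5.5 is proved in Section 6.

### 5.1 Proofs of Lemma 5.3 and Lemma 5.4

*Proof of Lemma 5.3.* The degrees telescope, so $\tilde R=g_0\prod_IG_I$ is admissible. Let $x$ equal $y$ on the erased sites and $\tilde R$ elsewhere. By Fact 2.1, $x\in V_\Lambda$.

Fix a site $n\in S$ that no node erases, and multiply the ratios in (4) over all nodes. The states cancel, except for $U_0(n)$ and the leaf value. By (1), the right sides of (4) sum to $O(\delta\ell^2)=O(\epsilon)$. Hence
$$x_n=(t_n+O(\epsilon))\,\tilde y_n,\qquad t_n=\prod_It_I(n)\in[0,1].$$
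We have $t_n=1$ unless $n$ is a guard site. At a guard site, convexity gives
$$|y_n-t_n\tilde y_n|^2\le|y_n|^2+|y_n-\tilde y_n|^2.$$
So the error on $S$ is at most $\sqrt V+O(\epsilon)$. Since $\Lambda\subset[-3N,3N]$, Lemma 2.2(d) bounds the norm of $x$ outside $S$ by $O(k/N)$. ∎

*Proof of Lemma 5.4.* For each interval, state and size, store the least value of a subtree with these data. To fill an entry, enumerate $c$, the entries of the children (or the leaf value), the exponents $s_a,s_b,s_c$, and the erased set. Then (4) is a linear feasibility problem in the numerator of $G_I$ and the numbers $t_I(n)$. At the root, finding the best $g_0$ is a convex quadratic program.

Formally, we impose the constraints on real and imaginary parts separately, and we store the values $U(n)$ as rationals with relative error $N^{-10}$. The programs then have polynomially many bits. Lemma 5.3 tolerates a constant factor in the constraints, and the plan of Section 6 meets them with a factor $2$ to spare. Finally, $\log^3Z=O(\ell+\log^3(1/\epsilon\gamma))$. ∎

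### 5.2 Proof of Theorem 1.3

Let $y$ be a sum of $k_0$ tones, and let $\Gamma=(kk_0/\epsilon)^C$. Split the frequencies of $y$ into groups at the gaps longer than $\Gamma$. Translate each group by an integer so that these gaps have length in $(\Gamma,\Gamma+1]$ and the first group starts in $[0,1)$. Call the resulting signal $y^\flat$.

**Lemma 5.6.** *We have $\|y^\flat\|=(1\pm\epsilon)\|y\|$. From any $\Lambda$ with $|\Lambda|\le2k$, one can compute $\Lambda^\flat$ with $|\Lambda^\flat|\le|\Lambda|$ and*
$$\operatorname{dist}(y^\flat,V_{\Lambda^\flat})\le(1+\epsilon)\operatorname{dist}(y,V_\Lambda).$$
*Its elements lie within $\Gamma/3$ of the frequencies of $y^\flat$. The same holds with $y$ and $y^\flat$ exchanged.*

*Proof.* By pigeonhole, there is $r\le\Gamma/3$ such that no element of $\Lambda$ has distance in $(r,r+\Gamma/(10k))$ from the frequencies of $y$. Let $\Lambda_j$ be the part of $\Lambda$ within $r$ of the $j$-th group, and let $y_j$ be the corresponding part of $y$.

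Consider the spaces $V_{\Lambda_j}+\mathbb Cy_j$, together with the space of the remaining elements of $\Lambda$. By Lemma 2.2(b), they have pairwise correlation at most $\epsilon/(10k_0)$. Hence
$$\operatorname{dist}(y,V_\Lambda)^2=(1\pm\epsilon/4)\sum_j\operatorname{dist}(y_j,V_{\Lambda_j})^2.$$
Translate each $\Lambda_j$ with its group and discard the rest of $\Lambda$. Translation of frequencies is unitary, and the same estimate holds afterwards. The case $\Lambda=\emptyset$ compares the norms. ∎

To prove Theorem 1.3, take $N=(kk_0/\epsilon)^{O(1)}$ large. Normalize $y^\flat$, truncate it to the sites in $[-N,N]$ using Lemma 2.2(d), and round its entries. Apply Theorem 5.1 and map the answer back with Lemma 5.6. Separate repeated frequencies using Lemma 2.2(c), and compute the amplitudes by linear least squares. Each step costs $O(\epsilon)\|y\|$, and rescaling $\epsilon$ finishes the proof. ∎

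## 6 Proof of Lemma 5.5

In this section, $A\lesssim B$ means $A\le Z^CB$ for a constant $C$ that does not depend on $C_1$ or $C_2$.

### 6.1 Preparing the optimum

By Lemma 2.2(c), we may move $\Lambda^*$ to distinct points of $\frac1N(\mathbb Z+\frac12)$. These points lie on the grid because $N$ is odd. Let $R_0$ be the projection of $y$ onto the resulting space. Apply Lemma 4.1 to it, obtaining $v_0$, and then Lemma 4.3 with $\theta_0=\epsilon^2/\ell^6$, obtaining $R_1$. If $R_0=0$ or $R_1=0$, then $d^*\ge1-O(\epsilon)$ and we are done.

Otherwise, let $\lambda_1$ be a pole of $R_1$ and put $R=R_1+\tau/(z-\lambda_1)$ with $|\tau|\le N^{-3}$. We choose $\tau$ so that
$$|R(z)|\ge N^{-20}\quad\text{for all }z\in N^{-6}(\mathbb Z+i\mathbb Z)\text{ with }|z|\le N^3.\tag{5}$$
This is possible because each of these $O(N^{18})$ points excludes a disk of radius $O(N^{-17})$ for $\tau$.

Then $\|y-R\|\le d^*+O(\epsilon)$, and $R$ is still analytic and polynomially bounded on the disks of Lemma 4.3. Let $v_1$ come from Lemma 4.1 for $R$. Put $\Phi=P[v_0+v_1]$ and $\Phi_I=P_I[v_0+v_1]$. Then
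$$|R(z)|\le N^{O(1)}e^{\Phi(z)}\quad\text{for }|\operatorname{Im}z|\ge N^{-6}.\tag{6}$$

### 6.2 Choosing the tree

**Claim 6.1.** *Every interval $I\subset[-2N,2N]$ with $L\ge1/(2N)$ has a grid point $c$ in its middle third with the following properties.*

- **(a)** *$\Phi(c+it)\lesssim\Phi_I$ for $N^{-6}\le t\le4L$.*
- **(b)** *$c$ is at distance at least $N^{-3}$ from the charges, and at least $\min\{20\theta L,1/10\}$ from $\mathbb Z$.*
- **(c)** *$\sum_{|n-c|\le4\theta L}|y_n|^2\lesssim\theta\sum_{n\in I}|y_n|^2$.*
- **(d)** *If $\Phi_I\le c_0$ and $L\ge1/(200\theta)$, then on $|z-c|\le500\theta L$ the function $R$ has no charges and is bounded by $N^{O(1)}$.*

*Proof.* We select $c$ from a segment of length $\Omega(\theta_0L)$. If the hypothesis of (d) fails, the segment is the middle third.

If it holds, the middle third contains a dyadic $J$ with $|J|\ge L/12$. By Harnack's inequality, $P_J[v_0]\le1$. Take the disk that Lemma 4.3 gives for $J$, and let the segment be the central quarter of its real diameter. By (5) and Fact 2.3(c), $R$ has $O(\ell)$ zeros in the concentric disk of half the radius. Avoiding them excludes length $O(\ell\theta L)$, a tiny fraction of the segment.

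In both cases, (b) excludes at most a quarter of the segment. Conditions (a) and (c) exclude small fractions, by Fact 2.3(b) and Markov's inequality. There is enough slack to round $c$ to the grid, with Harnack's inequality preserving (a). ∎

The endpoints of the root are the points that Claim 6.1 gives for $[-2N,-N]$ and $[N,2N]$. Split every node at the point given by the claim. A leaf contains at most one pole or one site, and not both. Mark its pole if it has one, and its left endpoint otherwise.

A *cut* is an endpoint of a node. For a cut $p$, let $A(p)$ be the interval for which it was chosen, and put $\Psi(p)=\Phi_{A(p)}$. Call $p$ *clean* if the hypothesis of (d) held for $A(p)$. The endpoints of the root are clean and have $\Psi\le1$, because $\int(v_0+v_1)=O(k^2\ell^2)$.

Any node with endpoint $p$ has $L\le4|A(p)|$. So (b) and (d) give, for a node $I$ with endpoint or splitting point $p$:
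$$\text{if a site lies within }w\text{ of }p,\text{ then }w\ge\tfrac1{10},\text{ and }p\text{ is clean or }\Psi(p)>c_0.\tag{7}$$

### 6.3 Choosing the states

Let $D_I$ be the open disk with diameter $I$. Put $\sigma_\rho=1$ for a zero and $\sigma_\rho=-1$ for a pole, and let
$$R_I(z)=\prod_{\rho\in D_I}(z-\rho)^{\sigma_\rho},\qquad q=\deg R_I.$$
The *exact state* $U_I^*$ equals $R_I$ outside $I$ and $R_I/R$ inside $I$. Thus it is $(z-m)^qe^{\phi^{\rm out}}$ outside and $e^{h^*+\phi^{\rm in}}$ inside, where $h^*$ is a constant and the *fields* are
$$\phi^{\rm out}(z)=\sum_{\rho\in D_I}\sigma_\rho\log\frac{z-\rho}{z-m},\qquad\phi^{\rm in}(z)=-\sum_{\rho\notin D_I}\sigma_\rho\log\frac{\rho-z}{\rho-m}.$$
They are analytic outside and inside $D_I$, respectively. Both continue analytically to the disk of radius $4w$ around a clean endpoint. Define the weighted number of charges near $I$ by
$$\omega_I=\sum_\rho\frac L{L+\operatorname{dist}(\rho,I)}.$$

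**Claim 6.2.** *There is a power of two $K_I$ with*
$$\ell\le K_I\lesssim1+\min\{\Psi(a)+\Psi(b),\ \omega_I\}$$
*that bounds each field in two places: on its own side of $\partial D_I$ at distance at least $N^{-5}$ from the circle, and on the disk of radius $4w$ around each clean endpoint.*

*Proof.* Let $\mathcal C$ be the circle $\partial D_I$, modified at each clean endpoint to follow an arc of radius $5w$ around it. The arc runs inside $D_I$ when we bound $\phi^{\rm out}$, and outside when we bound $\phi^{\rm in}$. This does not change which charges are enclosed.

Fix a point $z$ as in the claim. The field at $z$ is $\pm\sum\sigma_\rho g(\rho)$, summed over the charges on one side of $\mathcal C$. On that side, $g$ is analytic and $|g|=O(\ell)$. For $\phi^{\rm in}$, we also have $|g(\rho)|=O(L/|\rho-m|)$ for distant $\rho$. Summing absolute values gives the bound $O(\ell\omega_I)$.

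For the other bound, put $K=1+\Psi(a)+\Psi(b)$. Cover $\mathcal C$ by $O(\ell)$ disks of three kinds:

- a disk of radius $N^{-4}$ at each endpoint;
- a disk of radius $6w$ at each clean endpoint;
- disks of radius $|\operatorname{Im}\zeta|/20$ centered at points $\zeta$ of the circle that are at distance at least $N^{-4}/2$ from the endpoints.

On a disk of the first kind, $|R'/R|\le N^4$ by Claim 6.1(b). On the tenfold dilate of a disk of another kind, $R$ is analytic and $\log|R|\lesssim K$. For the second kind this is Claim 6.1(d). For the third kind it follows from (6), Harnack's inequality and Claim 6.1(a).

Let $\pi_0$ be the monic polynomial whose roots are the zeros of $R$ in the threefold dilates of the disks. By (5) and Fact 2.3(c), $\deg\pi_0\lesssim K$. Also, the logarithmic derivative of $R/\pi_0$ is $\lesssim K/r$ on each disk of radius $r$. Hence its absolute integral over $\mathcal C$ is $\lesssim K$.

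The residue theorem for $g\cdot(R/\pi_0)'/(R/\pi_0)$ now bounds the contribution of the charges of $R/\pi_0$ by $\lesssim K$. For $\phi^{\rm in}$ there is no residue at infinity, since $g$ vanishes there. The roots of $\pi_0$ add $O(\ell\deg\pi_0)$. ∎

Extend $\xi$ analytically, as $\log\frac{z-a}{b-z}$ inside $D_I$ and as $\log\frac{z-a}{z-b}$ outside. In both coordinates the circle is $|\operatorname{Im}\xi|=\pi/2$.

**Claim 6.3.** *The node $I$ has a state $(q,U)$ with $U=U_I^*e^{\Delta_I}$, where the error $\Delta_I$ has the following properties.*

- **(a)** *From the real points at distance at least $w/2$ from the endpoints, $\Delta_I$ extends analytically to the two regions $|\operatorname{Re}\xi|\le T$, $|\operatorname{Im}\xi|\le1/10$. There $|\Delta_I|\le K_I/Q$. At those real points $x$ it is also $O(K_I/Q)\cdot L/(L+\operatorname{dist}(x,I))$.*
- **(b)** *At a site within $w/2$ of an endpoint, $|\Delta_I|\le K_I/Q$ if the endpoint is clean, and $|\Delta_I|\le2K_I$ otherwise.*

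*Proof.* The fields are bounded by $K_I$ for $|\operatorname{Re}\xi|\le2T$ and $|\operatorname{Im}\xi|\le\pi/4$. This region contains the ellipse with foci $\pm3T/2$ and minor semi-axis $\pi/4$. The confocal ellipse with minor semi-axis $1/2$ contains the region in (a). By Fact 2.3(d), truncating the Chebyshev series at degree $O(T\log Q)$ gives error at most $K_I/(8Q)$ on the smaller ellipse. The retained Chebyshev polynomials are bounded by $Q^{O(1)}$ there, so rounding the coefficients costs no more.

The outside error vanishes at $\xi=0$, which is $z=\infty$. The Schwarz lemma then gives the decay in (a). Near a clean endpoint, use rounded Taylor polynomials of the fields. Near any other endpoint, use $f=0$.

It remains to check that $h^*$ is in range. Take a point from (5) in $D_I$, at height $\Theta(L)$ and at distance at least $N^{-5}$ from the charges. There $\log|R|$, $\log|R_I|$ and $\phi^{\rm in}$ are all $N^{O(1)}$ in absolute value. Hence so is $\operatorname{Re}h^*$. ∎

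### 6.4 Repairing the rounding errors

Fix an internal node $I$ with children $I_1,I_2$. The function $G_I^*=R_I/(R_{I_1}R_{I_2})$ is a polynomial, because the poles are real and $c$ is not a charge. At every site of $S$ we have $U_I^*=G_I^*U_{I_1}^*U_{I_2}^*$. Put
$$\bar K=K_I+K_{I_1}+K_{I_2},\qquad\psi=\Delta_I-\Delta_{I_1}-\Delta_{I_2}.$$
We take $G_I=G_I^*M$, where $M$ is a product of polynomials in $1/(z-a)$, $1/(z-b)$ and $1/(z-c)$. The ratio in (4) is then $Me^{-\psi}$. Note that $|\psi|=O(\bar K)$ at all sites of $S$.

At a leaf, take $G_I^*=R_I$, $\bar K=K_I$ and $\psi=\Delta_I$, and round $R(n)$ to get $\tilde y_n$. This rounding adds a harmless factor $1+O(1/N)$ at one site. The construction below then applies with $c$ ignored.

Call $I$ *fine* if $\bar K\le c_1\delta Q$, and *coarse* otherwise. We build $M$ from a corrector and up to three notches.

**The corrector.** If $I$ is fine, no corrector is used. By Claim 6.3, $|e^{-\psi}-1|$ is at most a quarter of the right side of (4), except at sites within $w$ of a cut that is not clean.

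If $I$ is coarse, put
$$D=2\bar K/Q+C\ell,\qquad W_0=\min\{\sqrt{DL},\,L/10\},\qquad\zeta=\frac{W_0}{z-a}.$$
Let $Y\subset[-1,1]$ be the image under $\zeta$ of the real points at distance at least $W_0$ from $a$ and at least $w$ from $a,b,c$.

Each coordinate $\xi$ of $I,I_1,I_2$ is, up to sign inside the logarithm, the logarithm of a ratio of two factors
$$\frac{z-p}{z-a}=1-\zeta\,\frac{p-a}{W_0},\qquad p\in\{a,b,c\}.$$
On $Y$ these factors have modulus at least $\theta/2$. So moving $\zeta$ by $r=c_2\theta W_0/L$ changes each $\xi$ by less than $1/10$. It also keeps apart the pieces of $Y$ that the cuts separate. By Claim 6.3(a), $\psi$ is analytic and bounded by $\bar K/Q$ on the $r$-neighborhood of $Y$.

Apply Lemma 4.4 to $e^\psi$. It gives a polynomial $M_0$ in $1/(z-a)$ with $|M_0e^{-\psi}-1|\le N^{-10}$ on $Y$. Also $|M_0|\le e^{O(\bar K)}$ at all real points at distance at least $W_0$ from $a$. We erase with radius at least $W_0$. The degree and the erased sites together cost
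$$O\big((\sqrt{DL}+D)/\theta\big).\tag{8}$$

**The notches.** Treat a cut $p\in\{a,b,c\}$ if some site lies within $w$ of it, and either $I$ is coarse or $p$ is not clean. Put $D_1=C\bar K$. If $D_1>w$, erase with radius at least $w$. Otherwise, multiply by the notch of Lemma 4.5 at $p$ with parameters $D_1$ and $w$, and erase with radius at least $\sqrt{D_1w}$. By (7), the cost in either case is
$$O\big(\min\{w,\sqrt{\bar Kw}\}\big).\tag{9}$$

Let $W$ be the largest radius required. At an unerased site within $w$ of a treated cut,
$$|Me^{-\psi}|\le e^{O(\bar K)-D_1}\le N^{-10},$$
so (4) holds with $t_I(n)=0$. At the other guard sites, let $t_I(n)$ be the product of the functions $t$ of the notches. Off the guard sites, the notches equal $1+O(N^{-10})$. The right side of (4) is at least $N^{-4}$ on $S$, so (4) holds everywhere with a factor $2$ to spare.

Finally, let $g_0=R/R_{I_0}$. It is a polynomial of degree at most $-1-q_0$, since all poles lie in $I_0$. The root has clean endpoints and $K_{I_0}\lesssim1$, so $|\Delta_{I_0}|\le\delta/4$ at all sites of $S$. Hence $g_0U_0$ is within relative error $\delta/2$ of $1$ inside $I_0$, and of $R$ outside. We have built a plan.

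### 6.5 Value and size

**Value.** We have $\tilde y_n=(1+O(\delta))R(n)$ throughout $S$. Each cut belongs to $O(\ell)$ nodes, and $y$ vanishes near the endpoints of the root. The marked poles have no guard sites. By Claim 6.1(c), the guard terms total $\lesssim\theta$. For large $C_1$, the value is therefore at most $(d^*+O(\epsilon))^2$.

**Size.** The poles of $R$ contribute at most $k$. For the repairs, let $\Psi_I$ be the largest $\Psi(p)$ among the cuts $a,b,c$ of $I$, and put
$$\beta_I=\min\{L,\sqrt{L\Psi_I}\}.$$
Apply Lemma 4.1(c) and (1) at each depth, and recall that each cut belongs to $O(\ell)$ nodes. This gives
$$\sum_I\beta_I\lesssim k,\qquad\sum_I\omega_I\lesssim k.\tag{10}$$
By Claim 6.2, $\bar K\lesssim1+\min\{\Psi_I,\omega_I\}$.

Suppose $I$ is coarse. For large $C_2$, the minimum exceeds $1$, so $\bar K\lesssim\min\{\Psi_I,\omega_I\}$. It follows that
$$\sqrt{\bar KL}+\bar K\lesssim\beta_I+\omega_I.$$
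Indeed, if $\Psi_I\le L$ then $\sqrt{\bar KL}\lesssim\beta_I$. Otherwise $\beta_I=L$ and $\sqrt{\bar KL}\le\bar K+L$. Coarseness also gives $D\lesssim\bar K/Q$. So the cost (8) is $\lesssim(\beta_I+\omega_I)/(\theta\sqrt Q)$.

Whenever a cut is treated, $\Psi_I>c_0$, either by coarseness or by (7). Then $\bar K\lesssim\Psi_I$, and the cost (9) is $\lesssim\sqrt\theta\,\beta_I$.

By (10), all repairs together cost
$$\lesssim\Big(\sqrt\theta+\frac1{\theta\sqrt Q}\Big)k.$$
Choosing $C_1$ and then $C_2$ large makes this at most $\gamma k$. This proves Lemma 5.5. ∎

## 7 Proper Learning

We need two lemmas that remove frequencies from a signal. In both, $x$ is $k$-sparse and $\|x\|=1$.

**Lemma 7.1.** *If $k\ge(\epsilon\gamma)^{-C}$, then $x$ is within $O(\epsilon)$ in $L_2[-1+\gamma,1-\gamma]$ of a signal with at most $(1-\gamma')k$ tones, where $\gamma'=\Theta(\epsilon^3\gamma/\log k)$.*

**Lemma 7.2.** *If $k\ge\epsilon^{-C}$ and $\sum|\alpha_j|\le e^\chi$ with $0\le\chi\le k(\epsilon/\log k)^C$, then $x$ is within $O(\epsilon)$ in $L_2[-1,1]$ of a signal with at most $(1-\gamma')k$ tones, where $\gamma'=\Theta(\epsilon^2/\log^4k)$.*

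*Proof of Theorem 1.2.* Compute $\tilde x$ by Lemma 2.2(a). For item 3, apply Theorem 1.3 to $\tilde x$ and use $\mathrm{OPT}_k(\tilde x)\le\|\tilde x-x\|$.

For items 1 and 2, apply Theorem 1.3 with sparsity $\lfloor(1-\gamma')k\rfloor$ and slack $\gamma'$, taken from Lemma 7.2 or Lemma 7.1. For item 2, first rescale the smaller window to $[-1,1]$. The output has at most $k$ tones, and its error is at most
$$2\|\tilde x-x\|+O(\epsilon)(\|x\|+\|\tilde x\|).$$
The factors of $\log k$ in $\gamma'$ cost $2^{O((\log\log k)^3)}\le\mathrm{poly}(k)$ in the running time.

If $k$ is too small for the relevant lemma, use Theorem 1.3 with sparsity $k$ and slack $1/(2k)$. This fits within the stated time. ∎

In both proofs below, we may assume that $x$ has at least $k/2$ distinct frequencies. We divide them into consecutive *groups* of $\kappa$ frequencies, leaving fewer than $\kappa$ over. The *hull* of a group is the smallest interval containing it.

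### 7.1 Proof of Lemma 7.1

Let $\kappa=\lceil\epsilon^2k\rceil$ and $s=\lfloor\epsilon\gamma\kappa/(C\log k)\rfloor$. Consider a group with hull $J$, and let $\Lambda_0$ be any $s$ of its frequencies.

We remove $\Lambda_0$ using the continuous form of Ostrovskii's reproducing filter [Ost24]. Let $\Pi$ be the orthogonal projection onto the tones of $\Lambda_0$ in $L_2[0,\gamma]$, with kernel $\Pi(t_1,t_2)$. Define
$$(\mathcal Tx)(t)=\frac1\gamma\iint\Pi(t_1,t_2)\,x(t+t_2-t_1)\,dt_1\,dt_2.$$
Then $\mathcal Te_\lambda=\varphi(\lambda)e_\lambda$, where $\varphi(\lambda)=\|\Pi e_\lambda\|_{[0,\gamma]}^2/\gamma\in[0,1]$. Since $\varphi=1$ on $\Lambda_0$, the signal $x-\mathcal Tx$ has no frequency in $\Lambda_0$.

On the smaller window, $\mathcal Tx$ depends only on the values of $x$ in $[-1,1]$. So it is obtained there by multiplying each $x_n$ by $\varphi(n)$. Let $J^+$ be the $\kappa/100$-neighborhood of $J$. By Lemma 2.2(b), rescaled to $[0,\gamma]$, we have $\varphi\le\epsilon^2$ outside $J^+$. Hence $\mathcal Tx$ is within $\epsilon$ of the signal $z$ with $z_n=\mathbf 1_{n\in J^+}\varphi(n)x_n$.

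Suppose every hull has length at least $\kappa/100$. Then each point lies in at most four of the sets $J^+$. There are $\Omega(\epsilon^{-2})$ groups, so one of them has $\|z\|=O(\epsilon)$. For that group, $x-\mathcal Tx$ is the required signal.

Otherwise, take a group with $|J|<\kappa/100$. Interpolate $\lambda\mapsto e_\lambda(t)$ at its $r\ge\kappa/2$ frequencies outside $\Lambda_0$. For $\lambda\in J^+$ and $|t|\le1$, the error is at most
$$(3\pi\kappa/100)^r/r!\le0.6^r.$$
So $z$ is within $O(\sqrt\kappa)\,0.6^r\le\epsilon$ of a combination of these $r$ tones. Add that combination to $x-\mathcal Tx$. In both cases we have removed $s$ frequencies. ∎

### 7.2 Proof of Lemma 7.2

By Lemma 5.6, we may replace $x$ by $x^\flat$, which has the same amplitudes. Its frequencies then lie in $[-N,N]$, with $\ell=\Theta(\log k)$. After a modulation, none of them is an integer.

Let $R$ be the corresponding admissible function. Take $u,v$ from the last statement of Lemma 4.1, so that
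$$\int v\le B:=C(\chi+\ell)k\ell.$$
Put $\kappa=\lceil\epsilon^2k/\ell^4\rceil$. By the hypotheses, both $\ell\sqrt B$ and $\ell(\chi+\ell)$ are smaller than any desired constant multiple of $\kappa$.

**Choosing an interval.** If some hull is shorter than $\kappa/1000$, enlarge it to an interval $J$ of that length. Call this the *dense* case. Otherwise, (1) gives $\sum|J|P_J[u]=O(\ell)$ over the $\Omega(\ell^4/\epsilon^2)$ hulls. We then choose a hull $J$ with
$$|J|\,P_J[u]=O(\epsilon^2/\ell^3).\tag{11}$$

Let $L=|J|$. Take a rectangle $H\supset J$ of half-height $L$, with one vertical side in each component of $3J\setminus J$. Choose these sides outside the exceptional sets of Fact 2.3(b) for $u$ and $v$. Also keep them at distance $1/10$ from $\mathbb Z$ and $1/N$ from the poles. Let $R_H$ be the sum of the principal parts of $R$ in $H$, of which there are at least $\kappa$.

**Long intervals.** Suppose $L\ge B$. Then $P_J[v]\le1$, so $|R|^2=O(P_J[u])$ on $\partial H$. By (3) and (11), $\|R_H\|=O(\epsilon)$. So $R-R_H$ is the required signal.

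**Short intervals.** Suppose $L<B$. Lemma 4.1(a) and the amplitude bound give $|R|\le e^K$ on $\partial H$, where
$$K=C\big(\ell+\min\{\chi,B/L\}\big).$$
Let $p$ be a half-integer nearest to the midpoint of $J$, so that $H$ lies within $2L$ of $p$. Let $\tilde R$ consist of the first $O(K)$ terms of the Laurent series of $R_H$ in $1/(z-p)$. Put $R_2=R-R_H+\tilde R$.

By (2), $R_2$ is within $\epsilon$ of $R$ in $\ell_2$ norm on the sites with $|n-p|\ge4L$. At the other sites, $|R_2|\le e^{O(K\ell)}$.

In the dense case, erase those other sites, of which there are at most $8L+1$. Otherwise, multiply $R_2$ by the notch of Lemma 4.5 at $p$, with $w=4L$ and $D=CK\ell\le w$. Also erase the sites within $\sqrt{Dw}$ of $p$. This costs
$$O(\sqrt{KL\ell})=O(\ell\sqrt B)$$
frequencies. Up to negligible terms, the notch changes the signal only within $16L$ of $p$. There it loses at most the energy of $R$, which is $O(\epsilon^2)$ by (11).

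In either case, we removed at least $\kappa$ frequencies and added at most $\kappa/2$. Lemma 2.2(c) separates the repeated frequency $p$. ∎

## A Related Work

**Learning without a frequency gap.** The interpolation problem was introduced in [CKPS16]. The proper learners in [CP19, CCSW26] search a net of frequencies and take time exponential in $k$. From [CCSW26] we use the rational formula for the Fourier coefficients and the results in Lemma 2.2. Our sample bound is inherited from that paper.

**Nearly proper learning.** The closest polynomial-time result is [LLM22]. It localizes the signal with smooth multipliers and covers each piece with polylogarithmically many tones. Its running time is polylogarithmic in $1/\epsilon$, which is better than ours, while its output has $\tilde O(k)$ tones. Convex programs such as [TBR15] estimate line spectra under a separation assumption.

**Sources of the techniques.** Summarizing distant charges by a few expansion coefficients is the idea of the fast multipole method [GR87]. Dynamic programming over a hierarchy whose cuts are chosen by averaging follows Arora's geometric approximation schemes [Aro98]. The kernel in Lemma 4.4 is the standard Gaussian-regularized sinc kernel, and the filter in Lemma 7.1 is from [Ost24].
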